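\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Be}{Beta}

\begin{document}

\title[Intersections of many flats in hyperbolic space]{The phase transition for intersections of arbitrarily many flats in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bE_1,\ldots,\bE_r$ be independent random flats in the $d$-dimensional hyperbolic space of curvature $K<0$, where $\bE_i$ is uniform among the $k_i$-flats within distance $u_i\geq0$ of a fixed point. We compute the probability that these flats have a common point, together with the law of their intersection. When all relevant dimensions are odd, this probability is a value of the distribution function of a sum of independent mixed binomial variables, and in general it lies between two such values. We then let $d\to\infty$, with the curvature, the radii, the dimensions and the number of the flats depending on $d$ in an arbitrary way. We give necessary and sufficient conditions for the probability to tend to $0$ or to $1$, and we determine its behaviour in all remaining cases. This includes a Gaussian critical window, with an error bound that is uniform in all parameters. The phase transition of S\"onmez, Spanos and Th\"ale is the case of two flats, one of fixed codimension and one of fixed dimension through the origin.
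\end{abstract}

\maketitle

\section{Introduction}

Whether randomly placed lines or planes meet inside a given region is one of the oldest questions of geometric probability, see \cite{s,sw}. Dare, Kiderlen and Th\"ale \cite{dkt} determined the law of the intersection of a random linear and a random affine subspace of $\RR^d$. S\"onmez, Spanos and Th\"ale \cite{sst} carried this over to the hyperbolic space of curvature $K<0$, where the intersection may be empty. They consider a uniform $q$-flat through an origin $o$ and an independent uniform $(d-q+\gamma)$-flat within distance $u$ of $o$, and express the probability $p$ that the two meet as a double integral. From it they deduce a phase transition for \emph{fixed} $q$, $\gamma$ and $u$. As $d\to\infty$, the probability $p$ tends to $1$ if $-Kd\to0$, to $0$ if $-Kd\to\infty$, and to an explicit constant in $(0,1)$ if $-Kd$ has a positive finite limit.

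In this paper we remove both the restriction to two flats and the restriction to fixed parameters. We intersect any number $r$ of independent flats with dimensions $k_1,\ldots,k_r$, each hitting a ball of its own radius around $o$. None of them has to pass through $o$. We find the intersection probability exactly (Theorem \ref{thm:exact}) and relate it to sums of binomial variables (Theorem \ref{thm:binomial}). This leads to the phase diagram for arbitrary sequences of parameters (Theorems \ref{thm:phase} and \ref{thm:critical}). If $\gamma$ is the generic dimension of the intersection, the transition is governed by the balance between
\[
\sum_{i=1}^r (k_i+1)\,\EE\tanh^2\big(\sqrt{-K}\,d_K(o,\bE_i)\big)\qquad\text{and}\qquad\gamma+1 .
\]

Several effects appear that are invisible for fixed parameters. In the model of \cite{sst}, the quantity $-Kd$ has to be replaced by $(d-q)\sinh^2(\sqrt{-K}u)/(\gamma+1)$, and the transition becomes sharp precisely when $\gamma$ and $d-q$ both diverge (Theorem \ref{thm:two}). For proportional dimensions it thus takes place at a curvature of constant order. For $d$ hyperplanes, on the other hand, the critical curvature has order $d^{-2}$ (Corollary \ref{cor:hyp}).

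Intersections of several hyperbolic flats have been studied for Poisson processes, see \cite{bht,bh,gkt}, and high-dimensional limits for Poisson flats appear in \cite{bht2}. These works concern volumes and cells, rather than the probability considered here. The formula for multiple intersections in \cite[Section 4]{dkt} requires a weight that depends only on the intersection of the affine subspaces, and so does not cover our model. We know of no earlier improvement of the phase transition in \cite{sst}.

Instead of a Blaschke--Petkantschin formula we use the transform introduced by Williamson \cite{w}. With an exponent adapted to the dimension of the flat, it is multiplicative under intersections. For $\gamma\geq1$ this identity can also be read as the classical Poincar\'e formula of spherical integral geometry, see Remark \ref{rem:credit}. For one affine and one linear subspace it is equivalent to the beta law found in \cite[Section 6]{dkt}.

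Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} contains the results. The product formula is derived in Section \ref{sec:product} and applied to the intersection probability in Section \ref{sec:prob}. Sections \ref{sec:single} and \ref{sec:critical} provide the estimates for the critical phase, and Section \ref{sec:phase} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

Let $\MM_K^d$ be the hyperbolic space of dimension $d\geq2$ and curvature $K<0$, with distance $d_K$ and origin $o$. We put $d_K(o,\varnothing)=\infty$. A $k$-flat is a complete totally geodesic submanifold of dimension $k$. The space of $k$-flats carries an isometry invariant measure, unique up to a factor. For $u>0$, a \emph{uniform $k$-flat within distance $u$} is a random flat $\bE$ whose law is the normalized restriction of this measure to the flats at distance at most $u$ from $o$. By \cite[Equation (17.41)]{s}, see also \cite[Section 2]{sst}, the variable $\sqrt{-K}\,d_K(o,\bE)$ has a density proportional to
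\begin{equation}\label{eq:densT}
\cosh^k(t)\sinh^{d-k-1}(t),\qquad 0<t<\sqrt{-K}\,u .
\end{equation}
For $u=0$ we mean the random $k$-flat through $o$ with rotation invariant law.

We use the Beltrami--Klein model \cite[Chapter 6]{r}, scaled to the open unit ball of $\RR^d$ with centre $o$. A flat $E$ is then the trace on this ball of an affine subspace $\bar E$, whose Euclidean distance from $o$ is $\tanh(\sqrt{-K}\,d_K(o,E))$. A random affine subspace is \emph{isotropic} if its law is invariant under the orthogonal group. This law is then determined by the dimension and by the law of the distance from $o$. For the random flats above, $\bar\bE$ is isotropic.

For every real $\beta$ we put $y_+^\beta=y^\beta$ if $y>0$ and $y_+^\beta=0$ if $y\leq0$. We write $x\wedge y$ for the minimum of $x$ and $y$, $\Phi$ for the standard normal distribution function, and $\chi_n^2$ for a chi-squared variable with $n$ degrees of freedom. A $\Be(b,0)$ variable equals $1$. Auxiliary random variables are independent of everything else, unless stated otherwise.

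We need two classical results from \cite[Sections XVI.5 and XIII.1]{f}. The first is the Berry--Esseen inequality. If $\xi_1,\ldots,\xi_n$ are independent and centred with $b^2=\sum_j\EE\xi_j^2>0$, then $|\PP(\sum_j\xi_j\leq by)-\Phi(y)|\leq 6b^{-3}\sum_j\EE|\xi_j|^3$ for all $y$. The second is the continuity theorem. Random variables $Z_n$ converge in law to $Z$ in the compact space $[0,\infty]$ if and only if $\EE e^{-zZ_n}\to\EE e^{-zZ}$ for all $z>0$.

\section{Main results}\label{sec:main}

Let $r\geq2$, let $k_1,\ldots,k_r\in\{1,\ldots,d-1\}$, and let $u_1,\ldots,u_r\geq0$ be not all zero. Put $m_i=d-k_i$ and suppose that
\begin{itemize}
\item $\gamma:=d-(m_1+\cdots+m_r)$ is non-negative,
\item $\bE_1,\ldots,\bE_r$ are independent, and $\bE_i$ is a uniform $k_i$-flat within distance $u_i$.
\end{itemize}
The intersection $\bI=\bE_1\cap\cdots\cap\bE_r$ is almost surely empty or a $\gamma$-flat, and we study
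\[
p:=\PP(\bI\neq\varnothing).
\]
The model of \cite{sst} is the case
\begin{equation}\label{eq:sst}
r=2,\qquad (k_1,u_1)=(d-q+\gamma,u),\qquad (k_2,u_2)=(q,0).
\end{equation}
Throughout we use the abbreviations
\begin{gather*}
v_i=\sqrt{-K}\,u_i,\qquad \tau_i=\tanh^2v_i,\qquad T_i=\sqrt{-K}\,d_K(o,\bE_i),\qquad X_i=\tanh^2T_i,\\
\alpha=\frac{\gamma-1}{2},\qquad \alpha_i=\frac{k_i-1}{2},\qquad a=\alpha+1,\qquad a_i=\alpha_i+1 .
\end{gather*}
Since $k_i=\gamma+\sum_{j\neq i}m_j\geq\gamma+r-1$, we have
\begin{equation}\label{eq:ai}
a_i\geq a+\tfrac12\qquad\text{and}\qquad a_i\geq \tfrac r2\geq1 .
\end{equation}

By rotation invariance, the law of $\bI$ is determined by that of $d_K(o,\bI)$. To describe it, put
\[
J_i(z)=\int_0^1y^{m_i-1}(1+zy^2)_+^{\alpha_i}\,\dd y,\qquad
\Psi(t)=\prod_{i=1}^r\frac{J_i\big((1-t)\sinh^2v_i\big)}{J_i(\sinh^2v_i)} .
\]

\begin{theorem}\label{thm:exact}
Let $\delta\in(0,\infty]$ and $y=\tanh^2(\sqrt{-K}\,\delta)$. With derivatives taken from the left,
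\[
\PP(d_K(o,\bI)<\delta)=
\begin{cases}
\displaystyle\frac1{\ell!}\,\frac{\dd^\ell}{\dd y^\ell}\big[y^\ell\,\Psi(1/y)\big] &:\gamma=2\ell+1,\\[3mm]
\displaystyle\frac{1}{\sqrt\pi\,\Gamma(\ell+\frac12)}\,\frac{\dd^\ell}{\dd y^\ell}\int_0^y\frac{z^{\ell-1/2}\,\Psi(1/z)}{\sqrt{y-z}}\,\dd z &:\gamma=2\ell .
\end{cases}
\]
The value at $y=1$ is $p$. In particular, $p=\prod_{i=1}^r\big(m_iJ_i(\sinh^2v_i)\big)^{-1}$ if $\gamma=1$.
\end{theorem}

For asymptotic purposes the next description is more useful. In it, the binomial variables are conditionally independent given $X_1,\ldots,X_r$.

\begin{theorem}\label{thm:binomial}
It holds that
\[
\PP\Big(\sum_{i=1}^r\Bin(\lceil\alpha_i\rceil,X_i)\leq\lfloor\alpha\rfloor\Big)\leq p\leq
\PP\Big(\sum_{i=1}^r\Bin(\lfloor\alpha_i\rfloor,X_i)\leq\lceil\alpha\rceil\Big).
\]
If $\gamma,k_1,\ldots,k_r$ are odd, then $p=\PP(N_1+\cdots+N_r\leq\alpha)$ for independent $N_1,\ldots,N_r$ with
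\[
\PP(N_i=j)=\binom{\alpha_i}{j}\frac{\sinh^{2j}v_i}{(2j+m_i)\,J_i(\sinh^2v_i)},\qquad j=0,\ldots,\alpha_i .
\]
\end{theorem}

We now let $d\to\infty$ and allow $K$, $r$, the $k_i$ and the $u_i$ to depend on $d$ arbitrarily. Define
\begin{gather*}
\mu=\sum_{i=1}^ra_i\,\EE X_i,\qquad
\sigma^2=\sum_{i=1}^r\big(a_i\,\EE[X_i(1-X_i)]+a_i^2\Var X_i\big),\\
\Delta=\frac{a-\mu}{\sigma},\qquad \varepsilon=\min_{1\leq i\leq r}a_i(1-\tau_i).
\end{gather*}
By \eqref{eq:densT}, these quantities involve only one-dimensional integrals, each concerning a single flat. Our main result is the following.

\begin{theorem}\label{thm:phase}
For every sequence of parameters, as $d\to\infty$,
\begin{itemize}
\item[(i)] $p\to1$ if and only if $\Delta\to\infty$,
\item[(ii)] $p\to0$ if and only if $\Delta\wedge\log\varepsilon\to-\infty$.
\end{itemize}
\end{theorem}

The term $\log\varepsilon$ accounts for a single very remote flat and cannot be dropped. For a line with $v_1\to\infty$ and a hyperplane with $v_2^2=1/d$, for instance, $\Delta$ stays bounded while $\varepsilon\to0$.

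In the critical phase, where $\Delta$ is bounded, there are three types of behaviour. Every such sequence has a subsequence along which $\sigma\to\infty$, or $\gamma$ is bounded, or $\gamma\to\infty$ with $\sigma$ bounded. The next theorem therefore covers all cases. Let $g$ be a standard Gaussian vector and $e$ a unit vector in $\RR^{k_1-\gamma}$, and put
\[
\eta=\sum_{i=2}^r(k_i+1)X_i,\qquad Q=\big\|g\sinh T_1+e\sqrt\eta\,\cosh T_1\big\|^2 .
\]

\begin{theorem}\label{thm:critical}
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that, for all values of the parameters,
\[
|p-\Phi(\Delta)|\leq C/\sigma .
\]
\item[(ii)] Let $d\to\infty$ with $\gamma$ bounded, and label the flats so that $k_1=\min_ik_i$. Then
\[
p-\PP(Q<\chi^2_{\gamma+1})\to0 .
\]
\item[(iii)] Let $\gamma\to\infty$ with $\sigma$ and $\Delta$ bounded, and label the flats so that $u_1=\max_iu_i$. Then $k_1-\gamma$, $\varepsilon$ and $\eta$ are bounded by a constant, and
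\[
p-\PP\big(\|g+e\sqrt\eta\|^2<2\varepsilon\big)\to0 .
\]
\end{itemize}
\end{theorem}

In the model of \cite{sst} the answer can be expressed through one elementary parameter.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:sst}, and put
\[
\lambda=\frac{d-q}{\gamma+1}\,\sinh^2(\sqrt{-K}\,u),\qquad F=\frac{\chi^2_{\gamma+1}/(\gamma+1)}{\chi^2_{d-q}/(d-q)} .
\]
Then $0\leq p-\PP(F>\lambda)\leq7/\sqrt q$. Moreover, the following holds as $d\to\infty$, for $q$, $\gamma$, $u$ and $K$ depending on $d$.
\begin{itemize}
\item[(i)] If $\lambda\to0$ then $p\to1$, and if $\lambda\to\infty$ then $p\to0$. Both converses hold if $\gamma\wedge(d-q)$ is bounded.
\item[(ii)] If $\gamma\wedge(d-q)\to\infty$, there is a sharp threshold at $\lambda=1$:
\[
p-\Phi\bigg(\frac{-\log\lambda}{\sqrt{2/(\gamma+1)+2/(d-q)}}\bigg)\to0 .
\]
\end{itemize}
\end{theorem}

The three phases of \cite{sst} are recovered in Remark \ref{rem:recover}. At the opposite extreme are many flats of codimension one.

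\begin{corollary}\label{cor:hyp}
Let $k_i=d-1$ and $u_i=u$ for all $i$, and let $d\to\infty$.
\begin{itemize}
\item[(i)] If $r=d-\gamma$ with $\gamma$ fixed and $-Ku^2d^2\to\kappa\in[0,\infty]$, then $p\to\PP(\chi^2_{\gamma+1}>\kappa/3)$.
\item[(ii)] If $r/d\to\beta$ and $-Ku^2d\to\kappa\in(0,\infty)$, then $p\to1$ for $\beta<\beta_c$ and $p\to0$ for $\beta>\beta_c$, where
\[
\beta_c=\int_0^1e^{-\kappa(1-y^2)/2}\,\dd y .
\]
\end{itemize}
\end{corollary}

\section{A product formula for isotropic flats}\label{sec:product}

For $\beta>-1$, the Williamson transform of a random variable $Z\geq0$ is
\[
W_\beta Z(t)=\EE(1-tZ)_+^\beta,\qquad t>0 .
\]
Let $B\sim\Be(\beta+1,b)$ with $b\geq0$, and let $G$ be gamma distributed with shape $\beta+1$ and scale $1$. Integrating against their densities gives, for $y\geq0$,
\begin{equation}\label{eq:betagamma}
\EE(1-y/B)_+^\beta=(1-y)_+^{\beta+b},\qquad \EE(1-y/G)_+^\beta=e^{-y}.
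\end{equation}
Consequently,
\begin{equation}\label{eq:W}
W_\beta(Z/B)=W_{\beta+b}Z,\qquad \EE e^{-zZ}=\EE\big[W_\beta Z(z/G)\big],\quad z>0 .
\end{equation}
The second identity shows that $W_\beta Z$ determines the law of $Z$.

\begin{lemma}\label{lem:product}
Consider independent isotropic affine subspaces of $\RR^d$ with dimensions $k_1,\ldots,k_r\in\{1,\ldots,d-1\}$ such that $\gamma=d-\sum_i(d-k_i)\geq0$. Let $X_1,\ldots,X_r$ be their squared distances from $o$, and let $X$ be that of their intersection. Then
\begin{equation}\label{eq:product}
\EE(1-tX)_+^{(\gamma-1)/2}=\prod_{i=1}^r\EE(1-tX_i)_+^{(k_i-1)/2},\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The direction spaces are independent and uniform, hence almost surely in general position. So every partial intersection is isotropic and has the generic dimension, and by induction we may take $r=2$. By conditioning and scaling we may assume that $X_i=x_i$ is deterministic and $t=1$.

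The $i$-th subspace can be generated as $\{y\in V_i:\langle y,e_i\rangle=\sqrt{x_i}\}$, where $V_i$ is a uniform linear subspace of dimension $k_i+1$ and $e_i$ is a uniform unit vector in $V_i$. We condition on $V_1$ and $V_2$. The space $V=V_1\cap V_2$ has dimension $\gamma+2$. The projection of $e_i$ onto $V$ equals $\sqrt{B_i}\,\xi_i$, where $\xi_i$ is a uniform unit vector in $V$,
\[
B_i\sim\Be\Big(\frac{\gamma+2}2,\frac{k_i-\gamma-1}2\Big),
\]
and $\xi_1,\xi_2,B_1,B_2$ are independent. With $h_i=\sqrt{x_i/B_i}$, the intersection is the set of all $y\in V$ with $\langle y,\xi_1\rangle=h_1$ and $\langle y,\xi_2\rangle=h_2$. Writing $z=\langle\xi_1,\xi_2\rangle$, we get $X=(h_1^2+h_2^2-2h_1h_2z)/(1-z^2)$, that is,
\[
1-X=\frac{(1-h_1^2)(1-h_2^2)-(z-h_1h_2)^2}{1-z^2}.
\]
The variable $z$ has density $c_\gamma(1-z^2)^{(\gamma-1)/2}$ on $(-1,1)$, with a normalizing constant $c_\gamma$. Suppose that $h_1,h_2<1$ and put $\rho=\sqrt{(1-h_1^2)(1-h_2^2)}$. The Cauchy--Schwarz inequality gives $[h_1h_2-\rho,h_1h_2+\rho]\subset[-1,1]$, and hence
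\[
\EE\big[(1-X)_+^{(\gamma-1)/2}\,\big|\,B_1,B_2\big]
=c_\gamma\int_\RR\big(\rho^2-(z-h_1h_2)^2\big)_+^{(\gamma-1)/2}\,\dd z=\rho^\gamma .
\]
If some $h_i\geq1$, then $X\geq1$ and the conditional expectation vanishes. In both cases it equals $(1-x_1/B_1)_+^{\gamma/2}(1-x_2/B_2)_+^{\gamma/2}$. Now apply \eqref{eq:betagamma} with $\beta=\gamma/2$.
\end{proof}

\begin{remark}\label{rem:credit}
An affine $k$-flat at squared distance $x$ cuts the unit sphere in a set whose $(k-1)$-volume is proportional to $(1-x)_+^{(k-1)/2}$. For $\gamma\geq1$, \eqref{eq:product} is thus Poincar\'e's kinematic formula \cite{h} applied to subspheres. For hyperplanes at equal distances it is equivalent, by duality, to Miles' beta law for the distance of the affine hull of uniform points on a sphere \cite{m}.
\end{remark}

The next lemma says that an additional factor in \eqref{eq:product} moves the intersection outwards.

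\begin{lemma}\label{lem:monotone}
Let $\beta>-1$, $x\geq0$, and let $Z\geq x$ be a random variable. On an extension of the probability space there is a random variable $Z'\geq Z$ with
\[
W_\beta Z'(t)=(1-tx)_+^{1/2}\,W_\beta Z(t),\qquad t>0 .
\]
\end{lemma}

\begin{proof}
We may assume $x>0$, and we construct $Z'$ given $Z=z$. First fix $x'\in[0,x)$, and let $\vartheta=(z-x)/(z-x')$ and $B\sim\Be(\beta+1,1)$. Put $Z'=z$ with probability $\vartheta$, and $Z'=x'+(z-x')/B$ otherwise. Then $Z'\geq z$, so both sides of the claim vanish for $t\geq1/z$. For $t<1/z$, \eqref{eq:betagamma} and $\vartheta x'+(1-\vartheta)z=x$ give
\[
W_\beta Z'(t)=\vartheta(1-tz)^\beta+(1-\vartheta)\frac{(1-tz)^{\beta+1}}{1-tx'}=(1-tz)^\beta\,\frac{1-tx}{1-tx'} .
\]
Finally, choose $x'=xA$ at random with $A\sim\Be(\frac12,\frac12)$, and use $\EE(1-sA)^{-1}=(1-s)^{-1/2}$ for $0\leq s<1$.
\end{proof}

\section{Intersection probability}\label{sec:prob}

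From now on, $X$ is the squared Euclidean distance of $\bar\bE_1\cap\cdots\cap\bar\bE_r$ from $o$. Thus
\[
p=\PP(X<1),\qquad \PP(d_K(o,\bI)<\delta)=\PP\big(X<\tanh^2(\sqrt{-K}\,\delta)\big).
\]
Formula \eqref{eq:product} applies, also conditionally on $X_1,\ldots,X_r$. If $v_i>0$, then by \eqref{eq:densT} the variable $U_i=\sinh T_i/\sinh v_i$ has the density
\begin{equation}\label{eq:densU}
y^{m_i-1}(1+y^2\sinh^2v_i)^{\alpha_i}/J_i(\sinh^2v_i),\qquad 0<y<1 .
\end{equation}
This density is non-decreasing, so
\begin{equation}\label{eq:U}
\PP(U_i\leq y)\leq y,\qquad 0<y<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We have $1-tX_i=(1+(1-t)\sinh^2T_i)/(1+\sinh^2T_i)$. Hence \eqref{eq:densU} and Lemma \ref{lem:product} give $W_\alpha X=\Psi$, that is,
\[
\EE(y-X)_+^\alpha=y^\alpha\Psi(1/y),\qquad y>0 .
\]
For an integer $\ell\geq0$, the $\ell$-th left derivative of $\EE(y-X)_+^\ell$ is $\ell!\,\PP(X<y)$. This settles the case $\gamma=2\ell+1$, in which $\alpha=\ell$. If $\gamma=2\ell$, then $\alpha=\ell-\frac12$, and we first take expectations in
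\[
\int_0^y\frac{(z-X)_+^{\ell-1/2}}{\sqrt{y-z}}\,\dd z=\frac{\sqrt\pi\,\Gamma(\ell+\frac12)}{\ell!}\,(y-X)_+^\ell .
\]
The last assertion follows from $J_i(0)=1/m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
Condition on $X_i=x_i\in[0,1)$, and relabel so that $x_1=\max_ix_i$. Let $\beta\geq-\frac12$ and $\beta_1,\ldots,\beta_r\geq0$ be multiples of $\frac12$ with $\beta_1\geq\beta$. Starting from the constant $x_1$ and applying Lemma \ref{lem:monotone} repeatedly, we obtain a random variable $Z=Z(\beta;\beta_1,\ldots,\beta_r)\geq x_1$ with
\[
W_\beta Z(t)=\prod_{i=1}^r(1-tx_i)_+^{\beta_i}.
\]
This relation determines its law. By Lemma \ref{lem:monotone}, $Z$ is stochastically increasing in each $\beta_i$. By the first identity in \eqref{eq:W}, it is stochastically decreasing in $\beta$. By Lemma \ref{lem:product}, $X$ has the law of $Z(\alpha;\alpha_1,\ldots,\alpha_r)$. Since $\alpha$ and $\alpha_1$ are multiples of $\frac12$ with $\alpha_1\geq\alpha+\frac12$, we have $\lfloor\alpha_1\rfloor\geq\lceil\alpha\rceil$. Therefore, in the stochastic order,
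\begin{equation}\label{eq:order}
Z(\lceil\alpha\rceil;\lfloor\alpha_1\rfloor,\ldots,\lfloor\alpha_r\rfloor)\leq X\leq Z(\lfloor\alpha\rfloor;\lceil\alpha_1\rceil,\ldots,\lceil\alpha_r\rceil).
\end{equation}
The second inequality requires $\gamma\geq1$, but for $\gamma=0$ the lower bound in the theorem is zero.

Suppose that $\beta,\beta_1,\ldots,\beta_r$ are integers, and let $N=\sum_i\Bin(\beta_i,x_i)$. For $t$ near $1$ we have $W_\beta Z(t)=\EE(1-t)^N$, and so for $y$ near $1$,
\[
\EE(y-Z)_+^\beta=\EE\big[y^{\beta-N}(y-1)^N\big].
\]
If $N\leq\beta$, the function in brackets is a monic polynomial of degree $\beta$. If $N>\beta$, its $\beta$-th derivative vanishes at $y=1$. Differentiating $\beta$ times at $y=1$ thus gives $\PP(Z<1)=\PP(N\leq\beta)$. Together with \eqref{eq:order}, this proves the two bounds after integration over the $x_i$.

If $\gamma$ and all $k_i$ are odd, the bounds coincide. The law of $N_i=\Bin(\alpha_i,X_i)$ follows from \eqref{eq:densU} and $X_i^j(1-X_i)^{\alpha_i-j}=\sinh^{2j}T_i\,(1+\sinh^2T_i)^{-\alpha_i}$.
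\end{proof}

The same argument shows that $X$ is stochastically larger than $Z(\alpha;\alpha+\frac12,0,\ldots,0)$, which has the law of $x_1/B$ with $B\sim\Be(a,\frac12)$. Hence
\begin{equation}\label{eq:remote}
p\leq\PP\big(B>\max_iX_i\big),\qquad B\sim\Be(a,\tfrac12).
\end{equation}

\section{Distance of a single flat}\label{sec:single}

We need to know that the randomness of the $X_i$ contributes at most a constant multiple of the binomial fluctuations, uniformly in all parameters. Put
\[
Y_i=a_i(\tau_i-X_i)\geq0,\qquad w_i=a_i\,\EE[X_i(1-X_i)],\qquad w=\sum_{i=1}^rw_i .
\]

\begin{lemma}\label{lem:moments}
For all integers $j\geq1$ we have $\EE Y_i^j\leq2^jj!\,w_i$. Moreover, $\EE[X_iY_i]\leq2w_i/a_i$ and $\EE X_i\geq\tau_i/3$.
\end{lemma}

\begin{proof}
We may assume $\tau_i>0$. By \eqref{eq:densT}, the density $f_i$ of $X_i$ is proportional to $x^{m_i/2-1}(1-x)^{-(d+1)/2}$ on $(0,\tau_i)$, so that
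\begin{equation}\label{eq:ode}
\big(x(1-x)f_i(x)\big)'=\Big(\frac{m_i}2+\alpha_ix\Big)f_i(x).
\end{equation}
Let $M_j=a_i\,\EE[X_i(1-X_i)Y_i^j]$. Integration by parts, with vanishing boundary terms, gives
\[
\EE\Big[Y_i^j\Big(\frac{m_i}2+\alpha_iX_i\Big)\Big]=jM_{j-1},\qquad j\geq1 .
\]
On $[0,1]$ we have $m_i/2+\alpha_ix\geq\frac12\max\{1,a_ix\}$. Thus
\[
\EE Y_i^j\leq2jM_{j-1}\qquad\text{and}\qquad M_j\leq a_i\,\EE[X_iY_i^j]\leq2jM_{j-1}.
\]
As $M_0=w_i$, the first two claims follow. The third follows from $\EE Y_i\leq2w_i\leq2a_i\EE X_i$.
\end{proof}

In particular, $a_i^2\Var X_i\leq\EE Y_i^2\leq8w_i$, and hence
\begin{equation}\label{eq:sigma}
w\leq\sigma^2\leq9w\leq9\mu .
\end{equation}
Put $M=\sum_ia_i\tau_i$ and $\Lambda=\{i:\tau_i>\frac12\}$. Since $x(1-x)$ is $1$-Lipschitz on $[0,1]$ and $\EE Y_i\leq2w_i$, we have $\sum_ia_i\tau_i(1-\tau_i)\leq3w$. It follows that
\begin{equation}\label{eq:M}
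\mu\leq M\leq\mu+2\sigma^2,\qquad \sum_{i\notin\Lambda}a_i\tau_i+\sum_{i\in\Lambda}a_i(1-\tau_i)\leq6\sigma^2 .
\end{equation}

\section{Behaviour in the critical phase}\label{sec:critical}

Both bounds in Theorem \ref{thm:binomial} have the form $\PP(N\leq n)$, where
\[
N=\sum_{i=1}^r\Bin(b_i,X_i),\qquad a_i-\tfrac32\leq b_i\leq a_i,\qquad a-\tfrac32\leq n\leq a .
\]
Let $\zeta=\sum_i\EE X_i$. Then $\zeta\leq\mu/\min_ia_i$ and, by \eqref{eq:ai}, $\zeta\leq r\leq2\min_ia_i$. Further,
\[
\Var N=\sum_{i=1}^r\big(b_i\,\EE[X_i(1-X_i)]+b_i^2\Var X_i\big),
\]
and $(a_i^2-b_i^2)\Var X_i\leq3a_i\Var X_i\leq24\,\EE X_i$. We conclude that
\begin{equation}\label{eq:N}
\zeta\leq\frac\mu a\wedge\sqrt{2\mu},\qquad \mu-\tfrac32\zeta\leq\EE N\leq\mu,\qquad \sigma^2-26\zeta\leq\Var N\leq\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:cheb}
If $a-\mu\geq36$, then $1-p\leq4/\Delta^2$. If $\mu-a\geq36$, then $p\leq4/\Delta^2$.
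\end{lemma}

\begin{proof}
Let $h=|a-\mu|$. In the first case $n-\EE N\geq h-\frac32\geq h/2$. In the second case, either $\mu\leq2a$ and $\zeta\leq2$, or $\mu<2h$ and $\zeta\leq2\sqrt h$. So $\EE N-n\geq h-3\sqrt h\geq h/2$. Both claims now follow from Theorem \ref{thm:binomial} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical} (i)]
All implied constants in this proof are absolute, and we may assume that $\sigma$ exceeds a large absolute constant. If $\mu>2a$, then $\mu-a\geq\sigma^2/18$ by \eqref{eq:sigma}. Thus $\Delta\leq-\sigma/18$, and by Lemma \ref{lem:cheb} both $p$ and $\Phi(\Delta)$ are $O(\sigma^{-2})$.

Now let $\mu\leq2a$, so that $\zeta\leq2$. The conditional mean and variance of $N$ given $X_1,\ldots,X_r$ are
\[
A=\sum_{i=1}^rb_iX_i\qquad\text{and}\qquad V=\sum_{i=1}^rb_iX_i(1-X_i).
\]
We have $\EE V\geq w-3\geq\sigma^2/10$ and $\Var V\leq\sum_ib_i^2\Var X_i\leq\sigma^2$. So the event $V<\frac12\EE V$ has probability $O(\sigma^{-2})$. Outside this event, the Berry--Esseen inequality for Bernoulli variables gives
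\begin{align*}
\PP(N\leq n\mid X_1,\ldots,X_r)&=\Phi\Big(\frac{n-A}{\sqrt V}\Big)+O\Big(\frac1\sigma\Big)\\
&=\Phi\Big(\frac{n-A}{\sqrt{\EE V}}\Big)+O\Big(\frac1\sigma+\frac{|V-\EE V|}{\EE V}\Big).
\end{align*}
Here we used that $\sup_y|\Phi(sy)-\Phi(y)|\leq|\log s|$ for $s>0$. Taking expectations, we get
\[
\PP(N\leq n)=\PP\big(A+\sqrt{\EE V}\,\xi\leq n\big)+O(1/\sigma)
\]
with a standard normal variable $\xi$.

The sum $A+\sqrt{\EE V}\,\xi$ has mean $\EE N$ and variance $\Var N$. Its Gaussian part can be split into independent summands whose third absolute moments have an arbitrarily small sum. For the other summands, Lemma \ref{lem:moments} gives
\[
\sum_{i=1}^r\EE|b_i(X_i-\EE X_i)|^3\leq8\sum_{i=1}^r\EE Y_i^3\leq384\,\sigma^2 .
\]
By \eqref{eq:N}, $\Var N=\sigma^2+O(1)$ and $n-\EE N=a-\mu+O(1)$. A second application of the Berry--Esseen inequality therefore yields
\[
\PP(N\leq n)=\Phi\Big(\frac{n-\EE N}{\sqrt{\Var N}}\Big)+O(1/\sigma)=\Phi(\Delta)+O(1/\sigma).
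\]
This holds for both bounds in Theorem \ref{thm:binomial}, and hence for $p$.
\end{proof}

When $\sigma$ is bounded, the rounding in Theorem \ref{thm:binomial} is not negligible, and we return to the product formula. Put
\[
R=\frac{X-X_1}{1-X_1}\geq0,\qquad R^*=\frac{Q}{\chi^2_{\gamma+1}},
\]
and note that $p=\PP(R<1)$.

\begin{lemma}\label{lem:laplace}
If $\alpha_*=\min_{i\geq2}\alpha_i$ is positive, then $|\EE e^{-zR}-\EE e^{-zR^*}|\leq1/\alpha_*$ for all $z>0$.
\end{lemma}

\begin{proof}
Condition on $X_i=x_i$ for all $i$. For $s>0$ put $t=s/(1-x_1+sx_1)$. Then $0<1-tx_1\leq1$ and $1-tX=(1-tx_1)(1-sR)$. By Lemma \ref{lem:product},
\[
W_\alpha R(s)=(1-tx_1)^{(k_1-\gamma)/2}\prod_{i\geq2}(1-tx_i)_+^{\alpha_i}.
\]
Since $\frac12\chi^2_{\gamma+1}$ is gamma distributed with shape $\alpha+1$, \eqref{eq:betagamma} and a Gaussian integration give
\[
W_\alpha R^*(s)=\EE e^{-sQ/2}=(1-tx_1)^{(k_1-\gamma)/2}\prod_{i\geq2}e^{-ta_ix_i}.
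\]
Here we used $1+s\sinh^2T_1=(1-tx_1)^{-1}$ and $s\cosh^2T_1/(1+s\sinh^2T_1)=t$.

Let $L=t\sum_{i\geq2}\alpha_ix_i$. Both products over $i\geq2$ lie in $[0,e^{-L}]$. If $L>\alpha_*/2$, they differ by at most $e^{-\alpha_*/2}\leq1/\alpha_*$. Otherwise $tx_i\leq L/\alpha_*\leq\frac12$ for $i\geq2$. As $\log(1-y)\geq-y-y^2$ on $[0,\frac12]$, the products are then at least $e^{-L-L^2/\alpha_*}$ and $e^{-L-L/\alpha_*}$, respectively. So they differ by at most $\max\{L,L^2\}e^{-L}/\alpha_*\leq1/\alpha_*$. Thus $|W_\alpha R-W_\alpha R^*|\leq1/\alpha_*$, and the claim follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical} (ii) and (iii)]
In (ii) we have $m_i\leq d/2$ for $i\geq2$, and in (iii) we have $k_i>\gamma\to\infty$. So $\alpha_*\to\infty$ in both cases. By Lemma \ref{lem:laplace} and the continuity theorem, whenever $R^*$ converges in law in $[0,\infty]$ along a subsequence, $R$ has the same limit. It suffices to prove each claim along a further subsequence of any given subsequence.

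For (ii) we may thus assume that $\gamma$ is constant and that $Q$ converges in law to some $Q_\infty$ with values in $[0,\infty]$. The common limit $Q_\infty/\chi^2_{\gamma+1}$ of $R$ and $R^*$ has no atom at $1$. Hence $\PP(R<1)-\PP(R^*<1)\to0$.

In (iii), $a-\mu=\sigma\Delta$ is bounded, and \eqref{eq:M} gives $\sum_{i\in\Lambda}a_i=a+O(1)$. Since every $a_i$ exceeds $a$ and $a\to\infty$, the set $\Lambda$ eventually has exactly one element, so $\Lambda=\{1\}$. Therefore $k_1-\gamma=2(a_1-a)$ is bounded. For $i\geq2$ we have $a_i(1-\tau_i)\geq a/2$. So by \eqref{eq:M}, eventually $\varepsilon=a_1(1-\tau_1)\leq6\sigma^2$ and $\eta\leq12\sigma^2$.

By Lemma \ref{lem:moments}, $a_1(1-X_1)=\varepsilon+Y_1$ has bounded mean, so $X_1\to1$ in probability. The same lemma gives $\EE[X_1Y_1]\to0$, so $Y_1\to0$ in probability. Also $\chi^2_{\gamma+1}/a_1\to2$ in probability. We may assume that $k_1-\gamma$ is constant, $\varepsilon\to\varepsilon_\infty$, and $\eta\to\eta_\infty$ in law. Then
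\[
R^*=\frac{\|g\sqrt{X_1}+e\sqrt\eta\|^2}{(\varepsilon+Y_1)\,\chi^2_{\gamma+1}/a_1}\longrightarrow\frac{\|g+e\sqrt{\eta_\infty}\|^2}{2\varepsilon_\infty}
\]
in law, where the limit is $\infty$ if $\varepsilon_\infty=0$. The numerator of the limit has no atoms. Hence both $p$ and $\PP(\|g+e\sqrt\eta\|^2<2\varepsilon)$ tend to $\PP(\|g+e\sqrt{\eta_\infty}\|^2<2\varepsilon_\infty)$.
\end{proof}

\section{Phase transition for arbitrary parameters}\label{sec:phase}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
We show that the following implications hold along any subsequence.
\begin{itemize}
\item[(A)] If $\varepsilon\to0$, then $p\to0$.
\item[(B)] If $\Delta\to\infty$ then $p\to1$, and if $\Delta\to-\infty$ then $p\to0$.
\item[(C)] If $\Delta$ and $1/\varepsilon$ are bounded, then neither $0$ nor $1$ is a limit point of $p$.
\end{itemize}
Every subsequence has a further subsequence satisfying one of these hypotheses, so both equivalences follow.

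\smallskip\noindent\textbf{Step 1: Proof of (A).}
Let $j$ be an index with $\varepsilon=a_j(1-\tau_j)$. Eventually $v_j>0$, and
\[
a_j(1-X_j)=\varepsilon\,\frac{\cosh^2v_j}{\cosh^2T_j}\leq\frac{\varepsilon}{U_j^2},
\]
which tends to $0$ in probability by \eqref{eq:U}. By \eqref{eq:remote} and \eqref{eq:ai},
\[
p\leq\PP\big((\gamma+2)(1-B)<2a_j(1-X_j)\big).
\]
The variable $(\gamma+2)(1-B)$ has the law of $\xi_1^2$ divided by the average of $\xi_1^2,\ldots,\xi_{\gamma+2}^2$, where the $\xi_l$ are independent and standard normal. Its reciprocal is therefore tight, uniformly in $\gamma$, and $p\to0$.

\smallskip
For (B) and (C) we may assume that $\sigma\to\sigma_\infty\in[0,\infty]$. If $\sigma_\infty=\infty$, both follow from Theorem \ref{thm:critical} (i).

\smallskip\noindent\textbf{Step 2: The case $\sigma_\infty=0$.}
We may assume that $\Lambda$ is always non-empty or always empty. In the first case, \eqref{eq:M} and \eqref{eq:ai} give $\varepsilon\to0$ and $\mu\geq a+\frac12-o(1)$. So $\Delta\to-\infty$, and $p\to0$ by (A).

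In the second case \eqref{eq:M} gives $\mu\to0$, so $\Delta\to\infty$. From $(1-y)_+^{\alpha_i}\geq1-a_iy$ for $y\geq0$ and \eqref{eq:product} we get $W_\alpha X(t)\geq1-t\mu$. By \eqref{eq:W}, $\EE e^{-X}\geq\EE\max\{0,1-\mu/G\}$, where $G$ is gamma distributed with shape $a\geq\frac12$. The right-hand side tends to $1$. Hence $X\to0$ in probability and $p\to1$. This proves (B), and the hypothesis of (C) cannot hold.

\smallskip\noindent\textbf{Step 3: The case $0<\sigma_\infty<\infty$.}
Here (B) follows from Lemma \ref{lem:cheb}. For (C) we may assume that $\gamma\to\infty$ or that $\gamma$ is constant. If $\gamma\to\infty$, we use Theorem \ref{thm:critical} (iii). The probability appearing there stays away from $0$ and $1$, since $k_1-\gamma$, $\eta$, $\varepsilon$ and $1/\varepsilon$ are bounded.

Let $\gamma$ be constant, and label the flats as in Theorem \ref{thm:critical} (ii). Then $\mu=a-\sigma\Delta$ is bounded. So $M$ is bounded by \eqref{eq:M}, and $1/\mu$ is bounded by \eqref{eq:sigma}. Write $Q=Q_0\cosh^2T_1$ with $Q_0=\|g\sqrt{X_1}+e\sqrt\eta\|^2$. We have
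\[
1\leq\cosh^2T_1\leq1+\frac{\tau_1}{1-\tau_1}\leq1+\frac M\varepsilon .
\]
Given $X_1,\ldots,X_r$, the variable $Q_0$ has mean $(k_1-\gamma)X_1+\eta\leq2M$, and its second moment is at most three times the square of this mean. As $(k_1-\gamma)/(k_1+1)\geq1/(\gamma+2)$, we obtain
\[
\EE Q_0\geq\frac{2\mu}{\gamma+2},\qquad \EE Q_0^2\leq12M^2 .
\]
By the inequalities of Markov and Paley--Zygmund, there is a constant $c>0$ with $\PP(Q\leq1/c)\geq c$ and $\PP(Q\geq c)\geq c$ along the sequence. So $\PP(Q<\chi^2_{\gamma+1})$ stays away from $0$ and $1$, and (C) follows from Theorem \ref{thm:critical} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $X_2=0$. By Lemma \ref{lem:product} and \eqref{eq:W}, $X$ has the law of $X_1/B$ with $B\sim\Be(a,a_1-a)$, as in \cite[Section 6]{dkt}. Since $B/(1-B)$ has the law of $\chi^2_{\gamma+1}/\chi^2_{d-q}$,
\begin{equation}\label{eq:F}
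p=\PP(B>X_1)=\PP(F>\lambda U_1^2),\qquad \PP(B>\tau_1)=\PP(F>\lambda).
\end{equation}
So $p-\PP(F>\lambda)=\PP(X_1<B\leq\tau_1)$, and we have to bound this probability.

Let $\phi(x)=\log(x/(1-x))$, and let $H$ be the distribution function of $\phi(X_1)$. For $0<x<\tau_1$, integrating \eqref{eq:ode} gives
\[
H'(\phi(x))=x(1-x)f_1(x)=\EE\big[(m_1/2+\alpha_1X_1)\mathbf 1\{X_1\leq x\}\big].
\]
Conditioning on $X_1\leq x$ amounts to replacing $\tau_1$ by $x$. Thus $\EE[X_1\mid X_1\leq x]\geq x/3$ by Lemma \ref{lem:moments}, and
\[
(\log H)'(\phi(x))\geq\frac{m_1}2+\frac{\alpha_1x}3\geq\frac{m_1}6+\frac{a_1x}3 .
\]
Recall that $m_1=q-\gamma$. If $m_1\geq q/2$, put $x_0=0$. Otherwise $a>q/4$, and we put $x_0=a/(2a_1)=\frac12\EE B$. Since $\Var B\leq(\EE B)^2/a$, in both cases $\PP(B<x_0)\leq16/q$. Also in both cases, $(\log H)'(\phi(x))\geq q/12$ for $x_0<x<\tau_1$, so that
\[
\PP(X_1\leq x)\leq\exp\Big(-\frac q{12}\big(\phi(\tau_1)-\phi(x)\big)\Big),\qquad x_0<x<\tau_1 .
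\]
The variable $\phi(B)$ is the logarithm of a gamma variable of shape $a$ plus an independent term. By Stirling's bound its density is at most $a^ae^{-a}/\Gamma(a)\leq\sqrt{a/(2\pi)}\leq\sqrt{q/(4\pi)}$. Therefore
\[
\PP(X_1<B\leq\tau_1)\leq\frac{16}q+\frac{12}q\sqrt{\frac q{4\pi}} .
\]
This is at most $7/\sqrt q$ for $q\geq49$, and for smaller $q$ the claimed bound is trivial.

The family of all variables $\log F$ is tight, and so is that of all $\log U_1$, by \eqref{eq:U}. Thus \eqref{eq:F} gives the first part of (i). If $\gamma\wedge(d-q)$ is bounded, every weak limit of $\log F$ has $\pm\log\chi^2_n$ as an independent summand, for some fixed $n$. Hence every weak limit of $\log F-2\log U_1$ has support $\RR$, and the converses follow.

In (ii) we have $q>\gamma\to\infty$, so $p-\PP(F>\lambda)\to0$. By the central limit theorem and the delta method, $\sqrt{n/2}\,\log(\chi^2_n/n)$ is asymptotically standard normal. Hence so is $\log F/\sqrt{2/(\gamma+1)+2/(d-q)}$. The distribution functions converge uniformly since $\Phi$ is continuous, and (ii) follows.
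\end{proof}

\begin{remark}\label{rem:recover}
Fix $q$, $\gamma$ and $u$. If $-Kd\to0$ then $\lambda\to0$, and if $-Kd\to\infty$ then $\lambda\to\infty$. If $-Kd\to\kappa\in(0,\infty)$, then \eqref{eq:F} and \eqref{eq:densU} give $p\to\PP(\chi^2_{\gamma+1}>\kappa S^2)$, where $S$ has a density proportional to $s^{q-\gamma-1}e^{\kappa s^2/2}$ on $(0,u)$. This is the phase transition of \cite{sst}, with its critical constant in probabilistic form.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Let $v=\sqrt{-K}\,u$, and note that $a_i=d/2$ and $a=(d-r+1)/2$. By \eqref{eq:densT}, $T_i/v$ has a density proportional to $\cosh^{d-1}(vy)$ on $(0,1)$. If $dv^2\to\kappa'<\infty$, this function converges uniformly to $e^{\kappa'y^2/2}$.

In (i) with $\kappa<\infty$ we have $\kappa'=0$, and so $\EE X_i/v^2\to1/3$. Hence $\EE\eta\to\kappa/3$, while $\Var\eta\leq d^3v^4\to0$ and $\EE\|g\sinh T_1\|^2\leq d\sinh^2v\to0$. Thus $Q\to\kappa/3$ in probability, and Theorem \ref{thm:critical} (ii) applies. If $\kappa=\infty$, then $\mu\geq\frac16rd\tanh^2v\to\infty$ by Lemma \ref{lem:moments}. So $\Delta\to-\infty$ by \eqref{eq:sigma}, and $p\to0$ by Theorem \ref{thm:phase}.

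In (ii), integration by parts gives
\[
d\,\EE X_i\longrightarrow\frac{\int_0^1\kappa y^2e^{\kappa y^2/2}\,\dd y}{\int_0^1e^{\kappa y^2/2}\,\dd y}=\frac1{\beta_c}-1 .
\]
Therefore $(a-\mu)/d\to\frac12(1-\beta/\beta_c)$, while $\sigma=O(\sqrt d)$ by \eqref{eq:sigma}. The claim follows from Theorem \ref{thm:phase}.
\end{proof}

\end{document}
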